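\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\conj}{\overline}
\newcommand{\wt}{\widetilde}

\title{Ball quotients with $q=1$ and the symmetry of the Cartwright--Steger surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stover proved that minimal surfaces of general type with $q=1$, $p_g=n$ and $c_2=3n$ exist for all $n\ge 1$. He deduced this from a computer calculation showing that all finite \'etale abelian covers of the Cartwright--Steger surface have irregularity one. We replace that calculation with a short geometric argument, based on the automorphism of order three of the surface. We also show in an elementary way that there are at least $n/6$ nonisomorphic surfaces with these invariants.
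\end{abstract}

\section{Introduction}\label{sec:intro}

The geography problem asks which numerical invariants are realized by minimal surfaces of general type. When the irregularity $q$ is one, the Bogomolov--Miyaoka--Yau inequality reads $c_2\ge 3p_g$. The purpose of this note is to give a simple proof of Stover's theorem that equality occurs for every positive value of $p_g$.

\begin{thm}[{\cite[Thm.\ 1]{Stover}}]\label{thm:exists}
Let $n$ be a positive integer. Some smooth minimal complex projective surface of general type has $q=1$, $p_g=n$ and $c_2=3n$.
\end{thm}

Such surfaces are quotients of the unit ball $\bbB^2\subset\bbC^2$. Let $\calM_n$ be the set of their isomorphism classes. Stover showed that $\#\calM_n$ grows at least linearly \cite[Thm.\ 2]{Stover}, using congruence subgroups, strong approximation and the commensurator of an arithmetic lattice. Looking instead at the critical values of the Albanese map, we obtain this with an explicit constant.

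\begin{thm}\label{thm:moduli}
The set $\calM_n$ is finite, and
\[
\#\calM_n\ \ge\ \frac16\sum_{d\mid n}d\ \ge\ \frac n6 .
\]
\end{thm}

For finiteness we quote Gelander \cite[Thm.\ 1.11]{Gelander}, as Stover does. This gives $\#\calM_n\le (n+1)^{cn}$ for a constant $c$. In \cite{Stover} the same reference is cited for an upper bound of the form $e^{cn}$. Gelander's estimate has a logarithmic factor in the exponent, and we neither prove nor use that sharper upper bound.

Our examples are the same as Stover's, namely the abelian covers of the Cartwright--Steger surface $X$ \cite{CS}. The difficulty in both theorems lies in the following statement.

\begin{thm}[{\cite[Thm.\ 3]{Stover}}]\label{thm:covers}
If $S\to X$ is a connected finite \'etale abelian cover, then $q(S)=1$.
\end{thm}

The original proof forms the $3\times 12$ Alexander matrix of a presentation of $\pi_1(X)$, whose entries are Laurent polynomials in two variables, and finds by computer algebra where its rank drops. We argue as follows. A cover with $q>1$ gives a holomorphic one-form $\eta$ on $X$ twisted by a nontrivial character. The product $i\eta\wedge\conj\eta$ is not twisted, so it has a class in $H^2(X,\bbR)$. The surface has an automorphism $\sig$ of order three acting trivially on this group, and it follows that $\eta\wedge\sig^*\eta=0$. A Chern class count shows that $\eta$ has isolated zeros, so $\sig^*\eta$ is a constant multiple of $\eta$. The fixed points of $\sig$ then force the periods of $\eta$ to vanish.

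What we need to know about $X$ is listed in \S\ref{ssec:CS}: its numerical invariants, the fixed points of $\sig$, and the intersection numbers of two curves. These facts, like the existence of $X$, were established with the help of Magma. They concern $X$ alone and not its covers, and the argument from there on is done by hand.

We end with some comments on related work. Vidussi \cite{Vidussi} proved Theorem \ref{thm:covers} without computation for cyclic covers whose degree is $1$ modulo a certain integer, which his method does not determine. Akhmedov and Yeung \cite[\S 7]{AY} recently showed that the commutator subgroup of $\pi_1(X)$ has no rational first homology, again by means of a matrix of Fox derivatives. The closest source for our argument is Keum's paper on the bicanonical map of $X$ \cite{Keum}, which contains Lemma \ref{lem:sigma}(a) and the lattice computation in the proof of Lemma \ref{lem:zeros}. The other tools are classical. See \cite{Miyaoka77} for the use of $c_2$ to bound line subsheaves of $\Omega^1$, \cite{Catanese} for detecting the vanishing of a wedge product in cohomology, and \cite{Beauville} for twisted one-forms. A different link between cohomologically trivial automorphisms and jumping loci appears in \cite{CLZ}.

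\section{Preliminaries}\label{sec:prelims}

\subsection{The Cartwright--Steger surface}\label{ssec:CS}

The surface $X=\bbB^2/\Gam$ is a smooth compact ball quotient. Hence its canonical class $K$ is ample, and by Liouville's theorem every irreducible curve on $X$ has geometric genus at least $2$. Let $\om=e^{2\pi i/3}$. We use the following facts.

\begin{enumerate}
\item[(F1)] We have $\Gam^{ab}\cong\bbZ^2$, $K^2=9$ and $c_2=3$. Consequently $q=p_g=1$, $b_2=5$ and $h^{1,1}=3$ \cite[\S 1]{CKY}.

\item[(F2)] The Albanese curve of $X$ is $E=\bbC/\bbZ[\om]$. There is an automorphism $\sig$ of $X$ of order three with exactly nine fixed points. The induced automorphism of $E$ has three fixed points, and above each lie three fixed points of $\sig$ \cite[Main Thm.\ (c), (e)]{CKY}.

\item[(F3)] There are irreducible curves $C_1,C_2\subset X$ of geometric genus $4$ with
\[
K\cdot C_j=9,\qquad C_j^2=-1,\qquad C_1\cdot C_2=17 .
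\]
They are constructed in \cite[\S 2]{CKY}, and these numbers are collected in \cite[Tables 1, 2]{Keum}.
\end{enumerate}

By adjunction each $C_j$ has arithmetic genus $5$, so it is singular.

After moving the origin and possibly inverting $\sig$, we may assume that $\sig$ acts on $E$ as multiplication by $\om$. Let $\Delta$ be the group of all lifts to $\bbB^2$ of powers of $\sig$. It contains $\Gam$ as a normal subgroup of index three. Lifting the Albanese map to a map $\bbB^2\to\bbC$, we obtain an action of $\Delta$ on $\bbC$. The subgroup $\Gam$ acts by translations, which identifies $\Gam^{ab}$ with $\bbZ[\om]$, and each lift of $\sig$ acts by $z\mapsto\om z+\lambda$ for some $\lambda\in\bbZ[\om]$.

\begin{lem}\label{lem:sigma}
The automorphism $\sig$ has the following properties.
\begin{enumerate}
\item[(a)] It acts trivially on $H^2(X,\bbR)$.
\item[(b)] If a homomorphism from $\Gam$ to an abelian group is invariant under conjugation by a lift of $\sig$, then it factors through $\bbZ[\om]/(1-\om)\cong\bbZ/3$.
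\item[(c)] If a character $\wt\rho:\Delta\to\bbC^*$ is nontrivial on $\Gam$, then its kernel contains a lift of $\sig$ of order three.
\end{enumerate}
\end{lem}

\begin{proof}
The trace of $\sig$ on $H^1$ is $\om+\conj\om=-1$, and by duality so is its trace on $H^3$. The Lefschetz formula gives $9=4+\operatorname{tr}(\sig^*|H^2)$. The five eigenvalues on $H^2$ are thus roots of unity with sum $5$, which proves (a). Part (b) holds because conjugation by a lift of $\sig$ acts on $\Gam^{ab}$ as multiplication by $\om$.

For (c), choose fixed points $x_1,x_2,x_3$ of $\sig$ with distinct images in $E$, and let $g_j$ be a lift of $\sig$ that fixes a point above $x_j$. Then $g_j^3\in\Gam$ has a fixed point, so $g_j^3=1$. Write the action of $g_j$ on $\bbC$ as $z\mapsto\om z+\lambda_j$. The fixed points $\lambda_j/(1-\om)$ are distinct modulo $\bbZ[\om]$. So for $j\ne k$, the class $\lambda_j-\lambda_k$ of $g_jg_k^{-1}\in\Gam$ is nonzero modulo $1-\om$, and (b) gives $\wt\rho(g_jg_k^{-1})\ne1$. The $\wt\rho(g_j)$ are therefore three distinct cube roots of unity, and one of them is $1$.
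\end{proof}

\subsection{Twisted forms and their zeros}\label{ssec:forms}

Let $\rho:\Gam\to\bbC^*$ be a character of finite order. A \emph{twisted form with character $\rho$} is a nonzero holomorphic one-form $\eta$ on $\bbB^2$ such that $\gamma^*\eta=\rho(\gamma)\eta$ for all $\gamma\in\Gam$. It descends to the projective surface $\bbB^2/\ker\rho$, so it is closed. We also regard $\eta$ as a section of $\Omega^1_X\otimes L$, where $L$ is the flat torsion line bundle defined by $\rho$.

Since $|\rho|=1$, the semipositive form $i\eta\wedge\conj\eta$ descends to $X$. Let
\[
\theta=[\,i\eta\wedge\conj\eta\,]\in H^{1,1}(X,\bbR).
\]
Then $\theta^2=0$ and $\theta\cdot K>0$. An irreducible curve $C$ has $\theta\cdot C=0$ exactly when $\eta$ pulls back to zero on the normalization of $C$. By the Hodge index theorem, a real $(1,1)$-class orthogonal to $\theta$ has nonpositive square, and has square zero only if it is a multiple of $\theta$.

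\begin{lem}\label{lem:zeros}
The zeros of a twisted form are isolated.
\end{lem}

\begin{proof}
Let $D$ be the largest effective divisor on $X$ along which $\eta$ vanishes, and suppose that $D\ne0$. Then $\eta$ defines a section of $\Omega^1_X\otimes L(-D)$ with isolated zeros. Their number, counted with multiplicity, is
\[
N=c_2\bigl(\Omega^1_X\otimes L(-D)\bigr)=3-K\cdot D+D^2\ \ge\ 0 .
\]
We will show both that $N=1$ and that $N\ge2$.

The divisor $D$ and all its components are orthogonal to $\theta$, so they have nonpositive square. Thus $K\cdot D\le3$, while each component $B$ has $K\cdot B=2p_a(B)-2-B^2\ge2$. Hence $D$ is reduced and irreducible. By adjunction $N=5-2p_a(D)+2D^2$, and since $p_a(D)\ge2$ and $D^2\le0$, we conclude that
\[
D^2=0,\qquad K\cdot D=2,\qquad N=1 .
\]
In particular, the class of $D$ is a nonzero multiple of $\theta$.

By (F3), the classes $K$, $C_1-C_2$ and $C_1+C_2-2K$ are mutually orthogonal, with squares $9$, $-36$ and $-4$. So they form a basis of $H^{1,1}(X,\bbR)$. Setting $d_j=D\cdot C_j$ and expanding $D^2=0$ in this basis, we get
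\[
(d_1-d_2)^2+9(d_1+d_2-4)^2=16 .
\]
The integer solutions are $(d_1,d_2)=(0,4)$ and $(4,0)$. Thus one of the two curves, call it $C$, is disjoint from $D$ and satisfies $\theta\cdot C=0$.

It follows that the local primitives of $\eta$ are constant along $C$. Near each point of $C$ there is then a unique primitive that vanishes on $C$. Write it as $uf$, where $f$ is a reduced local equation for $C$, so that
\[
\eta=u\,df+f\,du .
\]
By uniqueness, the functions $u|_C$ patch to a section of $L(-C)|_C$. This bundle has degree $-C^2=1$, so $u$ vanishes at some point $p\in C$. Also, $df$ vanishes at a singular point $p'$ of $C$. Both $p$ and $p'$ are zeros of $\eta$ outside $D$. If $p=p'$, then $uf$ vanishes there to order at least three, so the zero of $\eta$ is not simple. In either case $N\ge2$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:exists}--\ref{thm:covers}}\label{sec:proofs}

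We begin with the irregularity of the covers.

\begin{proof}[Proof of Theorem \ref{thm:covers}]
The space $H^0(S,\Omega^1_S)$ is a sum of eigenspaces for the abelian deck group, and its invariant part $H^0(X,\Omega^1_X)$ has dimension one. So if $q(S)>1$, there is a twisted form $\eta$ with character $\rho\ne1$.

We first show that $\eta$ is an eigenvector for $\Delta$. Let $g\in\Delta$. Since $g$ normalizes $\Gam$, the form $\eta'=g^*\eta$ is again a twisted form, and by Lemma \ref{lem:sigma}(a) the class of $i\eta'\wedge\conj{\eta'}$ is again $\theta$. Therefore
\[
\int_X(\eta\wedge\eta')\wedge\conj{(\eta\wedge\eta')}
=\int_X(i\eta\wedge\conj\eta)\wedge(i\eta'\wedge\conj{\eta'})=\theta^2=0 ,
\]
and $\eta\wedge\eta'=0$. Thus $\eta'=\varphi\eta$, where the function $\varphi$ is holomorphic away from the zeros of $\eta$. By Lemma \ref{lem:zeros} and Hartogs' theorem, $\varphi$ is holomorphic on all of $\bbB^2$. Its absolute value is $\Gam$-invariant and so attains a maximum. Hence $\varphi$ is a constant, which we call $\wt\rho(g)$. This defines a character $\wt\rho$ of $\Delta$ extending $\rho$. By Lemma \ref{lem:sigma}(b), the image of $\rho$ is $\{1,\om,\om^2\}$.

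Now write $\eta=dh$ on $\bbB^2$. For each $g\in\Delta$ there is a unique affine map $\psi(g)$ of $\bbC$ with $h\circ g=\psi(g)\circ h$. Its linear part is $\wt\rho(g)$, and $\psi$ is a homomorphism. Let $A=\psi(\Gam)$, and let $T=\psi(\ker\rho)$ be the group of translations in $A$, viewed as a subgroup of $\bbC$. Then $A/T$ is cyclic of order three, with a generator acting on $T$ as multiplication by $\om$. Hence
\[
[A,A]=(1-\om)T .
\]

By Lemma \ref{lem:sigma}(c), some lift $g$ of $\sig$ has $g^3=1$ and $\wt\rho(g)=1$. Then $\psi(g)$ is a translation of finite order, so it is the identity. Thus $\psi|_\Gam$ is invariant under conjugation by $g$, and Lemma \ref{lem:sigma}(b) shows that $A/[A,A]$ has order at most three. This forces $T=(1-\om)T$, and therefore
\[
T=(1-\om)^2T=3T .
\]
But $T$ is torsion-free, and it is finitely generated because $\ker\rho$ is. So $T=0$. This means that $h$ descends to the compact surface $\bbB^2/\ker\rho$. Then $h$ is constant and $\eta=0$, a contradiction.
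\end{proof}

For a subgroup $\Lam\subseteq\bbZ[\om]=\Gam^{ab}$ of finite index, let
\[
S_\Lam=X\times_E(\bbC/\Lam)
\]
be the corresponding connected \'etale abelian cover of $X$. The existence theorem now follows as in \cite{Stover}.

\begin{proof}[Proof of Theorem \ref{thm:exists}]
Take $\Lam$ of index $n$. The canonical class of $S_\Lam$ is ample, so $S_\Lam$ is projective, minimal and of general type. Both $c_2$ and $\chi(\calO)$ are multiplied by the degree in an \'etale cover, so $c_2(S_\Lam)=3n$ and $1-q(S_\Lam)+p_g(S_\Lam)=n$. Theorem \ref{thm:covers} gives $q(S_\Lam)=1$, and hence $p_g(S_\Lam)=n$.
\end{proof}

It remains to tell the covers apart.

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
By Noether's formula, a surface in $\calM_n$ has $c_1^2=9n=3c_2$. It is therefore a ball quotient \cite{Yau, Miyaoka84}, with volume proportional to $n$. By \cite[Thm.\ 1.11]{Gelander}, there is a constant $c$ such that for large $v$ there are at most $v^{cv}$ isometry classes of smooth quotients of $\bbB^2$ of volume at most $v$. An isometry between ball quotients is holomorphic or antiholomorphic, so each class accounts for at most two elements of $\calM_n$. Thus $\calM_n$ is finite.

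The group $\bbZ[\om]\cong\bbZ^2$ has $\sum_{d\mid n}d$ subgroups of index $n$. We show that at most six of them give any one surface.

The Albanese map $X\to E$ has finitely many critical values. It has at least one, since a fiber bundle over a torus has Euler number zero. Let $\Sigma\subset\bbC$ be the preimage of the set of critical values. It is nonempty, discrete and invariant under $\bbZ[\om]$, so the translations preserving $\Sigma$ form a lattice $P\subset\bbC$. The group $U=\{\mu\in\bbC^*:\mu P=P\}$ of rotations of this lattice has order at most six.

The projection $S_\Lam\to\bbC/\Lam$ is surjective on fundamental groups, and $q(S_\Lam)=1$, so it is the Albanese map of $S_\Lam$. Its set of critical values is $\Sigma/\Lam$. Suppose that $S_\Lam\cong S_{\Lam'}$, where $\Lam$ and $\Lam'$ both have index $n$. The induced isomorphism of Albanese curves respects critical values, so it lifts to a map $z\mapsto\mu z+\nu$ that preserves $\Sigma$ and satisfies $\mu\Lam=\Lam'$. This map normalizes $P$, so $\mu\in U$. Given $\Lam$, there are thus at most six possibilities for $\Lam'$.
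\end{proof}

\begin{rem}
Fact (F3) enters only in Lemma \ref{lem:zeros}, to exclude a divisor of zeros with $D^2=0$ and $K\cdot D=2$. Keum \cite[Thm.\ 1]{Keum} shows that $X$ has no effective divisor at all with these invariants, using an involution of the resolution of $X/\langle\sig\rangle$ found by Borisov from explicit equations. We do not need that theorem, because in our situation the form $\eta$ itself supplies the contradiction.
\end{rem}

\end{document}
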